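# The complete arithmetic Hilbert–Samuel expansion of a coherent sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillet and Soulé asked whether their three-term arithmetic Hilbert–Samuel formula extends to coherent sheaves. Randriambololona obtained the leading term. We obtain all three terms, for sheaves with arbitrary singular or non-reduced support. We also prove that the arithmetic Hilbert–Samuel function has a complete asymptotic expansion in the functions $n^\alpha(\log n)^k$, with $\alpha\in\mathbb Q$. Non-integral exponents do occur. The main analytic result is that the Bergman density of any coherent subsheaf is, up to normalization and a negligible error, a smooth function of $(x,n^{-1/2})$ on a blow-up of $X\times\mathbb C$.

## 1. Introduction

### Setting

Let $\mathfrak X$ be a projective scheme over $\mathbb Z$ such that $X=\mathfrak X_{\mathbb C}$ is smooth of pure dimension $N$. Fix the following data, invariant under complex conjugation:

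- an ample line bundle $\mathcal L$ with a smooth metric whose Chern form $\omega$ is positive;
- a vector bundle $\mathcal E$ with a smooth hermitian metric;
- a smooth positive volume form $\mu$ on $X$.

We write $\mathcal F(n)=\mathcal F\otimes\mathcal L^n$, and $E,F,L$ for the sheaves induced on $X$.

For a finitely generated abelian group $M$ with a hermitian norm on $M_{\mathbb C}$, put
$$\widehat{\deg}\,M=\log\#M_{\rm tors}-\tfrac12\log\det(\langle e_i,e_j\rangle),$$
where $(e_i)$ is a basis of $M/M_{\rm tors}$. This degree is additive in exact sequences with induced and quotient norms.

A *subquotient* is a sheaf $\mathcal C=\mathcal E_1/\mathcal E_2$, where $\mathcal E_2\subset\mathcal E_1\subset\mathcal E$ are coherent. Every coherent sheaf is a subquotient of some $\mathcal E$. Following [R2], its *arithmetic Hilbert–Samuel function* is
$$h(\mathcal C;n)=\widehat{\deg}\,H^0(\mathcal E_1(n))-\widehat{\deg}\,H^0(\mathcal E_2(n)),$$
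computed with the $L^2(\mu)$ norms. For large $n$, this is the degree of $H^0(\mathcal C(n))$ for the subquotient norm $\|\cdot\|_{\rm sq}$.

We write $\operatorname{ht}$ for the height of a cycle with respect to $\overline{\mathcal L}$, and $[\mathcal F]_k$ for the $k$-dimensional cycle of a sheaf whose support has dimension at most $k$.

### Previous results

For $\mathcal C=\mathcal E$, Gillet and Soulé [GS, Theorem 8], using Bismut–Vasserot [BV], found the terms of order $n^{N+1}$, $n^N\log n$ and $n^N$. Finski's expansion of analytic torsion [F1] gives a complete expansion in this case. Köhler [K] computed its logarithmic terms. These two authors also treat torsion on orbifolds. Finski [F2] obtained sharp asymptotics of quotient norms along smooth submanifolds.

For singular varieties, Zhang [Z] obtained the leading term. In [GS, §5.3.2], Gillet and Soulé asked for an extension of their theorem to coherent sheaves. Randriambololona [R2] answered this for the leading term, by comparing norms up to factors $e^{\varepsilon n}$. He had earlier found three terms for subschemes of projective space with finite generic fibre [R1].

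To my knowledge, no term beyond the first was known for general singular supports of positive dimension.

### New results

Let $\mathscr P$ be the space of sequences $u(n)$ such that, for every $A$,
$$u(n)=\sum_{\alpha\ge -A}\ \sum_{k=0}^{k_0}c_{\alpha,k}\,n^\alpha(\log n)^k+O(n^{-A}).$$
Here $\alpha$ runs over a subset of $q^{-1}\mathbb Z$ that is bounded above, and $q$, $k_0$, $c_{\alpha,k}$ depend only on $u$.

**Theorem A.** *For every subquotient $\mathcal C$, the function $h(\mathcal C;n)$ belongs to $\mathscr P$.*

We next compute the first three terms. Call $\mathcal C$ *prime* if it is an invertible sheaf on an integral closed subscheme $\mathcal Z$. Every subquotient has a finite filtration with prime graded pieces, and $h$ is additive along it [R2, §3]. If $\mathcal Z$ lies over a prime $p$, then $h(\mathcal C;n)=\chi(\mathcal C(n))\log p$ for large $n$.

So let $\mathcal Z$ be flat over $\mathbb Z$, with ideal $\mathcal I$. Put $Z=\mathcal Z_{\mathbb C}$, $d=\dim Z$ and $\deg Z=\int_Z\omega^d$. The *order* $j$ of $\mathcal C$ is the largest integer for which $\mathcal E_1\cap\mathcal I^j\mathcal E\to\mathcal C$ is generically nonzero. It is finite by Artin–Rees.

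Call coordinates $u$ *unitary* at $x$ if $\omega_x=\frac i{2\pi}\sum du_k\wedge d\bar u_k$, and declare the $du_k$ orthonormal. For a germ $f\in I^jE$ at $x\in Z$, let $\operatorname{in}_jf=\sum_{|\gamma|=j}f_\gamma u^\gamma$ be its Taylor term of degree $j$ in such coordinates. Put $\|\operatorname{in}_jf\|^2=\sum\gamma!\,|f_\gamma|^2$. On a dense Zariski open subset of $Z$, the formula
$$|v|^2=\frac{\mu}{\omega^N/N!}(x)\cdot\min\big\{\|\operatorname{in}_jf\|^2: f\in (E_1\cap I^jE)_x\text{ has image }v\text{ at }x\big\}\tag{1.1}$$
defines a metric on the line bundle $\mathcal C$ (see §8).

Let $\nu:\mathcal Z'\to\mathcal Z$ be the normalization. Choose a nonzero rational section $e$ of $\mathcal C$ and a nonzero rational $d$-form $\varpi$ on $\mathcal Z_{\mathbb Q}$. Let $\operatorname{div}\varpi$ be its Weil divisor as a section of the dualizing sheaf of $\mathcal Z'/\mathbb Z$. Put
$$\Gamma=\operatorname{div}e-\tfrac12\nu_*\operatorname{div}\varpi-[\nu_*\mathcal O_{\mathcal Z'}/\mathcal O_{\mathcal Z}]_d,\qquad 
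\beta=\operatorname{ht}\Gamma-\int_Z\big(\log|e|-\tfrac12\log|\varpi|\big)\,\omega^d .$$

**Theorem B.** *(i) The integral converges, and for some $\delta>0$,*
$$h(\mathcal C;n)=\frac{\operatorname{ht}\mathcal Z}{(d+1)!}n^{d+1}+\frac{n^d}{d!}\Big[\deg Z\Big(\frac d4\log\frac n{2\pi}+\frac{N-d+j}2\log n\Big)+\beta\Big]+O(n^{d-\delta}).$$

*(ii) Instead, give the line bundle $\mathcal C$ any smooth conjugation-invariant metric on $Z$, and give $H^0(\mathcal C(n))$ the intrinsic squared norm $\int_Z|s|^2\omega^d/d!$. The same formula holds with this metric in place of (1.1), and with the term $\frac{N-d+j}2\log n$ deleted.*

Summing over a prime filtration gives, whenever $\dim\operatorname{Supp}\mathcal C\le d+1$,
$$h(\mathcal C;n)=\frac{\operatorname{ht}[\mathcal C]_{d+1}}{(d+1)!}\,n^{d+1}+A\,n^d\log n+B\,n^d+O(n^{d-\delta}),\tag{1.2}$$
with explicit $A$ and $B$. This answers the question of Gillet and Soulé to the full precision of their theorem. In §9 we show that $\delta$ cannot be chosen uniformly, even for curves.

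Theorem A rests on an extension of the Tian–Catlin–Zelditch expansion. A *modification* will mean a projective birational morphism $(x,r):S\to X\times\mathbb C$, with $S$ smooth, which is an isomorphism over $r\ne0$.

**Theorem C.** *Let $F\subset E$ be coherent, and let $P_n$ be the orthogonal projection of $L^2(X,E(n))$ onto $H^0(X,F(n))$. Let $\tau,\tau'$ be smooth endomorphisms of $E$, with $\tau$ self-adjoint, and let $f\in C_c^\infty(\mathbb R)$. Put $T_n=P_n\tau'f(P_n\tau P_n)P_n$. There are a modification $S$ and $g\in C_c^\infty(S)$ such that, uniformly on $X$,*
$$\operatorname{tr}T_n(x,x)=n^Ng(x,n^{-1/2})+O(n^{-\infty}).$$
*Moreover $\operatorname{Tr}T_n\in\mathscr P$.*

As in [GS], and unlike [R2], the ambient variety $X$ and the metrics are smooth, and the curvature is strictly positive. For the intrinsic norms of Theorem B(ii), we prove three terms but not a complete expansion.

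### Method

We magnify $F$ around every point and at every scale. After a blow-up, these magnifications form one flat family. This gives a resolution of $F$ with metrics of curvature $O(\rho^{-2})$ at scale $\rho$. The curvature of $L^n$ dominates it once $\rho$ is a large multiple of $n^{-1/2}$, and Theorem C follows from the resulting spectral gap. Cayley's determinant of a Koszul complex then expresses a finite difference of $h$ as a trace covered by Theorem C.

Compactness of families of translated ideals also appears in the recent solution of the Arveson–Douglas conjecture [BD]. For the Fubini–Study metric, that work gives an estimate of the type (5.2) below. We do not use its results.

## 2. Conventions and the ambient Bergman kernel

Positive constants $c,C,\delta$ may change from line to line. They never depend on $n$, which is always large. When $n$ is present, $r=n^{-1/2}$. We write $\langle u\rangle=(1+|u|^2)^{1/2}$, $\lambda$ for Lebesgue measure, and $\mathbb B(x,\rho)$ for balls. Two sequences of norms are *polynomially equivalent* if their ratios lie in $[n^{-C},n^C]$.

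Let $G$ be a hermitian holomorphic bundle on $X$. Let $\Pi_n$ be the orthogonal projection onto $H^0(X,G(n))$, with kernel $K_n$. We use the following standard description [BBS].

The kernel is $O(n^{-\infty})$ outside any neighbourhood of the diagonal. In a small chart where $L$ has weight $\phi$, and in unitary frames,
$$K_n(z,w)=n^Ne^{n\Phi(z,w)}b(z,w,1/n)+O(n^{-\infty}).\tag{2.1}$$
Here $b$ is smooth and $b(z,z,0)$ is a positive scalar. The phase is $\Phi=\tilde\phi(z,w)-\frac12\phi(z)-\frac12\phi(w)$, with $\tilde\phi$ an almost analytic extension of $\phi$. It satisfies $\operatorname{Re}\Phi\le-c|z-w|^2$. Hence, for every $k$,
$$|K_n(z,w)|\le C_k\,r^{-2N}\langle\operatorname{dist}(z,w)/r\rangle^{-k}.\tag{2.2}$$
If $\tau$ is a smooth endomorphism of $G$, the kernel of $[\Pi_n,\tau]$ satisfies (2.2) with an extra factor $r$.

The frame of $L$ *centred at $x$* is obtained by subtracting from $\phi$ its first-order Taylor polynomial at $x$. The corresponding phase $\Phi_x$ is smooth in $x$ and vanishes at $(x,x)$ together with its first derivatives.

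## 3. Division with uniform bounds

In §§3–4 we treat each component of $X$ separately, so we assume $X$ connected. Fix a coherent subsheaf $F\subset E$. Let $\nabla$ denote the connection built from the Chern connections of $E$ and $L$, the Levi-Civita connection, and the trivial connection on constant vector spaces.

**Lemma 1.** *There is an exact sequence*
$$G_{N+2}\xrightarrow{\psi_{N+2}}\cdots\xrightarrow{\psi_2}G_1\xrightarrow{\psi_1}G_0=E,\qquad\operatorname{im}\psi_1=F,$$
*where $G_i=W_i\otimes L^{-m_i}$ for $i\ge1$, the $W_i$ are vector spaces, and $m_1$ may be taken as large as we like. There are metrics $h_r(y)$ on $W_i$, for $y\in X$ and $0<r\le1$. Write $|\cdot|_r$ for the resulting metrics on $G_i$, and for the fixed metric on $G_0$. The maps $\psi_i$ have norm at most $1$, and the following hold.*

*(a) For $r\le r'\le1$, one has $|v|_r\le|v|_{r'}\le(r'/r)^C|v|_r$.*

*(b) The tensor $\nabla^lh_r$ has $h_r$-norm at most $C_lr^{-l}$.*

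*(c) There are a modification $S$ and vector bundles $\mathcal W_i$ on $S$ extending the trivial bundles $W_i$ over $r\ne0$. Take local frames of the $\mathcal W_i$ near a point of $\{r=0\}$. Their Gram matrices for $h_{|r|}(x)$ are locally bounded, with locally bounded inverses. In these frames and holomorphic frames of $E$ and $L$, the matrix of $\psi_i$ at $x+ru$ extends holomorphically across $r=0$, as a function of $p\in S$ and $u\in\mathbb C^N$.*

*(d) For small $r$, all $x\in X$ and $1\le i\le N+1$, every holomorphic section $s$ of $\operatorname{im}\psi_i$ on $\mathbb B(x,r)$ equals $\psi_ig$ on $\mathbb B(x,cr)$, with $g$ holomorphic and $\sup|g|_r\le C\sup|s|_r$.*

By (b), $h_r$ changes by a bounded factor over a distance $r$. Passing through the scale $\min(1,r+\operatorname{dist}(y,y'))$ and using (a) gives
$$h_r(y')\le C\langle\operatorname{dist}(y,y')/r\rangle^C\,h_r(y).\tag{3.1}$$

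*Proof.* **The metrics.** Suppose $G=G_{i-1}$ has been constructed, with exponent $\kappa$ in (a). Let $F'=\ker\psi_{i-1}$, or $F'=F$ if $i=1$. For a large $m$, specified below, put $W=H^0(X,F'(m))$. Let $\psi_i:W\otimes L^{-m}\to G$ be evaluation.

Choose $k_1$ such that no nonzero element of $W$ vanishes to order greater than $k_1$ at any point. Take an integer $k\ge k_1+\kappa$, and define
$$|w|^2_{h_r(y)}=\sum_{l=0}^k r^{2l}|\nabla^lw(y)|_r^2 .\tag{3.2}$$
Then $\|\psi_i\|\le1$, and (a) holds. For a fixed norm on $W$ we have $|w|_{h_r(y)}\ge cr^k|w|$. Therefore
$$r^l|\nabla^lw(y)|_r\le C_l|w|_{h_r(y)}$$
for every $l$, including $l>k$. Leibniz's rule now gives (b).

**The flat family.** Let $\mathcal D$ be the deformation to the normal cone of the diagonal of $X\times X$. It is affine over $X\times X\times\mathbb C$, by a map $(x,z,r)$. It is smooth over $X\times\mathbb C$, by $(x,r)$, with fibre $X$ if $r\ne0$ and $T_xX$ if $r=0$. In a chart it has coordinates $(x,r,u)$, with $z=x+ru$. Let $\mathcal D_S$ be its pullback to a modification $S$.

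By the flattening theorem [RG, I.5.2.2] and resolution of singularities, we can choose $S$ such that $z^*F|_{r\ne0}$ extends to a subsheaf of $\mathcal G_0=z^*E$ with $S$-flat quotient.

Suppose inductively that $z^*G$ has been extended to a bundle $\mathcal G$ on $\mathcal D_S$, that $z^*F'$ has been extended to $\mathcal F'\subset\mathcal G$ with flat quotient, and that (c) holds so far. These properties survive further modification of $S$.

The bundle $z^*L$ is ample over each affine open subset of $S$. Choose $m$ so large that $\mathcal F'(m)$ is generated by its sections over each member of a finite affine cover of $S$.

Let $\mathcal J$ be the bundle on $S$ of fibrewise $k$-jets of $\mathcal G(m)$ along $u=0$. Over $r\ne0$, the trivial bundle $W$ is a subbundle of $\mathcal J$. Resolve the corresponding rational section of the Grassmann bundle. Then $W$ extends to a subbundle $\mathcal W\subset\mathcal J$.

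Write $f(u)=w(x+ru)$ in a frame of $\mathcal G(m)$ as in (c). Then
$$r^l\nabla^lw(x+ru)=\partial_u^lf(u)+\sum_{|\gamma|<l}r^{l-|\gamma|}A_{l,\gamma}(x+ru)\,\partial_u^\gamma f(u),\tag{3.3}$$
with fixed smooth coefficients $A_{l,\gamma}$. This system is triangular. By the induction hypothesis, $h_{|r|}(x)$ is therefore locally equivalent to the norm induced by $\mathcal J$. This proves the assertion on Gram matrices.

Let $w(p)$ be a local section of $\mathcal W$. By (3.1), $w(p)(x+ru)$ is bounded in a frame of $\mathcal G(m)$ for $|u|\le1$. Every component of the divisor $\{r=0\}$ of $\mathcal D_S$ meets $\{u=0\}$, so this section has no poles. Thus $\psi_i$ extends to
$$\mathcal G_i=\mathcal W\otimes z^*L^{-m}\longrightarrow\mathcal G .$$
Its image lies in $\mathcal F'$, because $\mathcal G/\mathcal F'$ has no $r$-torsion. The chosen generators of $\mathcal F'(m)$ belong to $W$ over $r\ne0$ and have regular jets, so they are sections of $\mathcal W$. Hence the image equals $\mathcal F'$. Since $\mathcal F'$ is flat, the induction continues with the kernel.

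This proves (c). All the cokernels are flat, so the sequence $\mathcal G_\bullet$ is exact on every fibre.

**Local division.** Fix $p_0\in S$ with $r(p_0)=0$. Apply Douady's theorem on privileged neighbourhoods [Do, §7] on the fibre over $p_0$. It gives an arbitrarily small compact polycylinder $K$ around $u=0$ with the following property. On sections continuous on $K$ and holomorphic inside, $\psi_{i+1}$ and $\psi_i$ induce maps of Banach spaces
$$B_2\xrightarrow{a_{p_0}}B_1\xrightarrow{b_{p_0}}B_0$$
such that $\operatorname{im}a_{p_0}=\ker b_{p_0}$ and $\operatorname{im}b_{p_0}$ is closed. The maps $a_p,b_p$ for nearby fibres are norm-continuous in $p$, and $b_pa_p=0$.

Given $g\in B_1$, write $g=g_1+a_{p_0}g_2$ with $\|g_1\|\le C\|b_{p_0}g\|$ and $\|g_2\|\le C\|g\|$. For $p$ near $p_0$, the element $g'=g-a_pg_2$ satisfies
$$b_pg'=b_pg,\qquad\|g'\|\le C\|b_pg\|+\tfrac12\|g\|.$$
By iteration, every $s\in\operatorname{im}b_p$ has a preimage of norm at most $3C\|s\|$.

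By Cartan's Theorem B, a section as in (d) restricts to an element of $\operatorname{im}b_p$. By (c) and (3.1), the Banach norms are equivalent to the norms $\sup_K|\cdot|_r$. Finally, $\{r=0\}\subset S$ is compact, so finitely many $p_0$ suffice. ∎

**Proposition 2.** *Every $s\in H^0(X,F(n))$ equals $\psi_1g$ for some $g\in H^0(X,G_1(n))$ with*
$$\int_X|g|_r^2\,d\mu\le C\|s\|^2,\qquad r=n^{-1/2}.$$

*Proof.* Put $\rho=Rr$. By (b), the curvature of $|\cdot|_\rho$ is $O(n/R^2)$. Fix $R$ so large that every $G_i(n)\otimes K_X^{-1}$, with this metric, has Nakano curvature at least $cn\omega$. By the Hörmander–Nakano estimate [D1, Ch. VIII], every $\bar\partial$-closed $(0,q)$-form $\alpha$ with values in $G_i(n)$, $q\ge1$, can be written
$$\alpha=\bar\partial\gamma,\qquad\|\gamma\|\le Cr\|\alpha\|.\tag{3.4}$$

From now on, constants may depend on $R$. The metrics $|\cdot|_\rho$ and $|\cdot|_r$ are uniformly equivalent. On each ball of radius $3\rho$, the bundle $L^n$ has a holomorphic frame with norm between $C^{-1}$ and $C$. So (d) holds at scale $\rho$ after twisting by $L^n$.

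Let $c<1$ be as in (d), and put $\varepsilon=(c/2)^{N+2}$. Choose a partition of unity $(\chi_a)$ subordinate to balls $\mathbb B(x_a,\varepsilon\rho)$ with bounded overlap, such that $|d\chi_a|\le C/r$. Consider only tuples $(a_0,\dots,a_q)$ whose balls have a common point.

Repeated use of (d) gives holomorphic Čech cochains $g^q$ with values in $G_{q+1}(n)$, for $0\le q\le N$, such that
$$\psi_1g^0=s,\qquad\psi_{q+2}g^{q+1}=\check dg^q .$$
Here $g^q_{a_0\dots a_q}$ is defined on $\mathbb B(x_{a_0},c(c/2)^q\rho)$ and is bounded by $C\sup_{\mathbb B(x_{a_0},2\rho)}|s|$. Put
$$\alpha_q=\sum g^q_{a_0\dots a_q}\,\chi_{a_0}\,\bar\partial\chi_{a_1}\wedge\dots\wedge\bar\partial\chi_{a_q}.$$
Then $\psi_1\alpha_0=s$ and $\bar\partial\alpha_q=\psi_{q+2}\alpha_{q+1}$. The mean value inequality gives $\|\alpha_q\|\le Cr^{-q}\|s\|$.

Set $\gamma_{N+1}=0$. For $q=N,\dots,1$, use (3.4) to solve
$$\bar\partial\gamma_q=\alpha_q-\psi_{q+2}\gamma_{q+1},\qquad\|\gamma_q\|\le Cr^{1-q}\|s\|.$$
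The right side is closed at each step. Then $g=\alpha_0-\psi_2\gamma_1$ is the required section. ∎

**Corollary 3.** *Let $G\to E$ be any morphism of hermitian holomorphic bundles, with image $F$. Every $s\in H^0(F(n))$ has a preimage in $H^0(G(n))$ of norm at most $n^C\|s\|$.*

*Proof.* For large $m_1$, the map $\psi_1$ factors through $G$, by Serre vanishing. Apply Proposition 2 and Lemma 1(a). ∎

## 4. Proof of Theorem C

### An explicit operator with a spectral gap

Let $\Pi_n$ be the Bergman projection for $G=L^{-m_1}$. Give $G_1$ the metric $|\cdot|_r$, and put
$$R_n=\psi_1\circ(\mathrm{Id}_{W_1}\otimes\Pi_n):L^2(X,G_1(n))\to L^2(X,E(n)),\qquad A_n=R_nR_n^*.$$
In any basis of $W_1$,
$$A_n(z,z')=\int_XK_n(z,y)\overline{K_n(z',y)}\;\psi_1(z)h_r(y)^{-1}\psi_1(z')^*\,d\mu(y).\tag{4.1}$$
By (3.1),
$$\|\psi_1(z)h_r(y)^{-1}\psi_1(z')^*\|\le C\langle\operatorname{dist}(z,y)/r\rangle^C\langle\operatorname{dist}(z',y)/r\rangle^C.\tag{4.2}$$
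So (2.2) and Schur's test give $\|A_n\|\le C$.

The range of $R_n$ is $H^0(F(n))$. For $s$ and $g$ as in Proposition 2,
$$\|s\|^2=\langle g,R_n^*s\rangle\le C\|s\|\,\|R_n^*s\|.$$
Thus the spectrum of $A_n$ lies in $\{0\}\cup[c,C]$. Consequently
$$P_n=f_0(A_n)\tag{4.3}$$
for a fixed real function $f_0\in C_c^\infty(\mathbb R)$.

### Local models

Let $S$ be as in Lemma 1. Fix a point of $\{r=0\}$ and a small closed coordinate ball $\Omega\subset S$ around it. For $p\in\Omega$, write $x=x(p)$ and $r=r(p)$. Choose a chart of $X$ on which (2.1) holds and which contains all the balls $\{|z-x|\le5\varepsilon\}$, for some small $\varepsilon>0$. Shrink $\Omega$ so that $|r|<\varepsilon$ on it.

Put $H=L^2(\mathbb C^N,\mathbb C^{\operatorname{rk}E})$, and $H_s=\langle u\rangle^{-s}H$ for integers $s\ge0$. Let $\mathfrak A$ be the set of families $(a_p)_{p\in\Omega}$ of operators on $H$ such that:

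1. $a_p$ and each of its iterated commutators with the real coordinates of $u$ are bounded, uniformly in $p$;
2. for all $k,s$ there is $s'$ such that $p\mapsto a_p$ is of class $C^k$ as a map into the bounded operators $H_{s'}\to H_s$.

By (1), $a_p$ is uniformly bounded on every $H_s$. The set $\mathfrak A$ is an algebra.

When $r(p)=n^{-1/2}$, define a partial isometry $J_p:H\to L^2(X,E(n))$ as follows. Restrict to $|ru|<\varepsilon$, put $z=x+ru$, and multiply by $r^{-N}(d\lambda/d\mu)^{1/2}$. Read the result in a fixed unitary frame of $E$ and the unitary frame of $L$ centred at $x$.

A uniformly bounded sequence of operators $(T_n)$ has *model* $a\in\mathfrak A$ if, for every $k$, there is $s$ such that
$$\|T_nJ_p-J_pa_p\|_{H_s\to L^2}=O(r^k),$$
uniformly for $p\in\Omega$ with $r(p)=n^{-1/2}$.

**Lemma 4.** *A product of models is a model of the product. If $T_n$ and its model $a$ are self-adjoint and $f\in C_c^\infty(\mathbb R)$, then $f(a)\in\mathfrak A$, and $f(a)$ is a model of $f(T_n)$.*

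*Proof.* The first claim follows from
$$TT'J-Jaa'=T(T'J-Ja')+(TJ-Ja)a'.$$
For the second, use Duhamel's identity
$$e^{itT}J-Je^{ita}=i\int_0^te^{i(t-t')T}(TJ-Ja)e^{it'a}\,dt'.\tag{4.4}$$

First take $T=a$ and let $J$ be a coordinate function. By iteration, the iterated commutators of $e^{ita}$ with the coordinates grow at most polynomially in $t$. So do its norms on the spaces $H_s$.

Next take $J=1$, $T=a_{p'}$ and $a=a_p$. This shows that $e^{ita_p}$ is continuous, and then differentiable, in the sense of (2), with
$$\partial_pe^{ita}=i\int_0^te^{i(t-t')a}(\partial_pa)e^{it'a}\,dt'.$$
Iterating this formula gives (2), with bounds polynomial in $t$.

Finally, (4.4) with $T=T_n$ and $J=J_p$ shows that $e^{ita}$ is a model of $e^{itT_n}$, again with polynomial bounds. Integrate these statements against the rapidly decreasing Fourier transform of $f$. ∎

Let $\chi$ be a real cutoff on $\mathbb C^N$, equal to $1$ on $|z|\le2\varepsilon$ and supported in $|z|<3\varepsilon$. A smooth endomorphism $\tau$ has as model multiplication by $\chi(ru)\tau(x+ru)$.

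**Lemma 5.** *The sequence $A_n$ has a self-adjoint model.*

*Proof.* Put $t=\operatorname{Re}r(p)$, and define
$$k(p;u,v)=\chi(ru)\chi(rv)\,e^{t^{-2}\Phi_x(x+tu,\,x+tv)}\,\tilde b(x+tu,x+tv,t^2).$$
Here $\tilde b$ is the amplitude in (2.1), multiplied by $(d\mu/d\lambda)^{1/2}$ at both points. By Taylor's formula, $k$ is smooth, also at $t=0$. It is bounded by $Ce^{-c|u-v|^2}$. Its $p$-derivatives satisfy the same bound up to powers of $\langle u\rangle$.

For $r\ne0$ and $|ru|,|rv|,|ru'|\le3\varepsilon$, put
$$Q(p;u,v,u')=\psi_1(x+ru)\,h_{|r|}(x+rv)^{-1}\,\psi_1(x+ru')^*.$$
This does not depend on the basis of $W_1$, so we compute it in a frame of $\mathcal W_1$.

By Lemma 1(c), the matrix $\psi_1(x+ru)$, taken in a holomorphic frame of $E(m_1)$, is holomorphic in $(p,u)$. By (3.1) it is $O(\langle u\rangle^C)$. Apply Cauchy's estimates on polydiscs of radius $c/\langle u\rangle$ in $p$ and radius $c$ in $u$. They show that all its derivatives have polynomial growth in $u$.

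By (3.2) and (3.3), the matrix $h_{|r|}(x+rv)$ is then smooth in $(p,v)$, with derivatives of polynomial growth. Its inverse is $O(\langle v\rangle^C)$, by Lemma 1(c) and (3.1). Hence $Q$ extends smoothly across $r=0$, with $p$-derivatives of polynomial growth. By (4.2),
$$\|Q\|\le C\langle u-v\rangle^C\langle u'-v\rangle^C .$$

The self-adjoint kernel
$$a(p;u,u')=\int k(p;u,v)\overline{k(p;u',v)}\,Q(p;u,v,u')\,d\lambda(v)$$
therefore satisfies
$$|\partial_p^\gamma a|\le C_\gamma\langle u\rangle^{M_\gamma}e^{-c|u-u'|^2},\qquad M_0=0 .$$
By Schur's test, $a\in\mathfrak A$.

Now let $r(p)=n^{-1/2}$. The part of $\xi\in H_s$ outside $|ru|<\varepsilon/2$ has norm $O(r^s)\|\xi\|_{H_s}$. For the remaining part, the regions $|z-x|\ge\varepsilon$ and $|y-x|\ge2\varepsilon$ contribute $O(r^\infty)$, both in (4.1) and in the model. On what is left, the two kernels agree up to $O(r^\infty)$, by (2.1). So $a$ is a model of $A_n$. ∎

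### End of the proof

By (4.3) and Lemmas 4 and 5, the operator $T_n$ of Theorem C has a model $a$.

Let $K_n^E$ be the Bergman kernel of $E(n)$, and let $(e_i)$ be the unitary frame at $x$. By (2.1),
$$K_n^E(\cdot,x)e_i=r^{-N}J_p\xi_i(p)+O(r^\infty).$$
Here $\xi_i(p)$ is constructed like $k(p;\cdot,0)$, so it is a smooth map from $\Omega$ into every $H_s$. Therefore
$$\operatorname{tr}T_n(x,x)=\sum_i\langle T_nK_n^E(\cdot,x)e_i,K_n^E(\cdot,x)e_i\rangle=n^N\sum_i\langle a_p\xi_i(p),\xi_i(p)\rangle+O(n^{-\infty}).$$
The last sum is smooth on $\Omega$. A finite partition of unity near the compact set $\{r=0\}$ produces the function $g$.

We now use Barlet's theorem [Ba]. Let $r$ be a nonconstant holomorphic function on a connected complex manifold of dimension $N+1$, and let $\varphi$ be a smooth compactly supported $(N,N)$-form. Then $\int_{r=t}\varphi$ has a complete expansion, as $t\to0$, in terms
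$$t^k\bar t^{\,l}|t|^{\alpha}(\log|t|)^i .$$
Here $k,l\ge0$ are integers, $0\le i\le N$, and $\alpha$ lies in a finite set of rational numbers.

Taking $\varphi=g\,x^*\mu$ and $t=n^{-1/2}$ gives $\operatorname{Tr}T_n\in\mathscr P$. ∎

## 5. Proof of Theorem A

It suffices to treat $h(n)=\widehat{\deg}\,H^0(\mathcal F(n))$ for a coherent subsheaf $\mathcal F\subset\mathcal E$. Let $\mathsf S$ be the shift, $(\mathsf Sh)(n)=h(n+1)$.

Suppose that sections $\sigma_1,\dots,\sigma_l$ generate $\mathcal L^a$ on $\mathfrak X$. Their Koszul complex is locally split exact. By Serre vanishing, the complex
$$\mathcal K_n^q=\Lambda^q\mathbb Z^l\otimes H^0(\mathcal F(n+qa)),$$
with differential $\sigma\wedge$, is exact for large $n$. Let $\Box_q$ be its finite-dimensional Laplacians. Splitting it into short exact sequences gives
$$(1-\mathsf S^a)^lh(n)=\sum_q(-1)^q\,\widehat{\deg}\,\mathcal K_n^q=-\frac12\sum_q(-1)^qq\log\det\Box_q .\tag{5.1}$$

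Put $V=\bigoplus_q\Lambda^q\mathbb C^l\otimes L^{qa}$ and $\tau=\sigma\wedge+(\sigma\wedge)^*\in\operatorname{End}V$. Then $\tau^2=\sum|\sigma_i|^2\ge c$. Let $P_n$ be the projection associated with $F\otimes V\subset E\otimes V$. On its range, $\Box=(P_n\tau P_n)^2$. We claim that
$$\|(1-P_n)\tau P_n\|=O(r).\tag{5.2}$$

Let $s$ be in the range of $P_n$. Applying Proposition 2 to each component, write $s=\psi_1g$ with $g$ holomorphic and $\|g\|_r\le C\|s\|$. Let $\Pi_n$ be the Bergman projection for $V\otimes L^{-m_1}$, tensored with $\mathrm{Id}_{W_1}$. Then $\psi_1\Pi_n\tau g$ lies in the range of $P_n$, and
$$\tau s-\psi_1\Pi_n\tau g=\psi_1[\tau,\Pi_n]g.$$
By the commutator bound of §2, (3.1) and Schur's test, this has norm $O(r)\|g\|_r$. This proves (5.2).

It follows that the spectrum of $\Box$ lies in a fixed interval $[c,C]$. Choose $f\in C_c^\infty(\mathbb R)$ with $f(t)=\log t^2$ for $c\le t^2\le C$, and let $\tau'$ be $(-1)^qq$ in degree $q$. The right side of (5.1) is then $-\frac12\operatorname{Tr}T_n$. By Theorem C,
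$$(1-\mathsf S^a)^lh\in\mathscr P.$$

Apply this to two consecutive large integers $a$ and $a+1$, with a common $l$. The greatest common divisor of $(1-\mathsf S^a)^l$ and $(1-\mathsf S^{a+1})^l$ is $(1-\mathsf S)^l$. Since $\mathscr P$ is stable under $\mathsf S$, Bézout's identity gives $(1-\mathsf S)^lh\in\mathscr P$.

By the Euler–Maclaurin formula, partial sums of a sequence in $\mathscr P$ are again in $\mathscr P$. Summing $l$ times gives $h\in\mathscr P$. ∎

## 6. Extension with polynomial loss

We turn to Theorem B. The first step replaces the factors $e^{\varepsilon n}$ of [R2] by powers of $n$.

**Lemma 6.** *Let $Y$ be a compact complex manifold, with smooth hermitian holomorphic bundles $G$ and $L$, where $L$ has rank one. Let $\sigma$ be a holomorphic section of a hermitian line bundle, nonzero on every component of $Y$. Then $\sup|s|\le n^C\|\sigma s\|_{L^2}$ for all $s\in H^0(Y,G(n))$.*

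*Proof.* Cauchy's estimates at scale $r$ give $|\nabla s|\le Cr^{-1}\sup|s|$. So $|s|\ge\frac12\sup|s|$ on some ball of radius $cr$. The vanishing order of $\sigma$ is bounded, so the integral of $|\sigma|^2$ over any such ball is at least $r^C$. ∎

**Proposition 7.** *Let $\mathcal C$ be prime, with support flat over $\mathbb Z$. On $H^0(Z,\mathcal C(n))$, the norm $\|\cdot\|_{\rm sq}$ is polynomially equivalent to the supremum norm on $Z$ for any smooth metric on $\mathcal C$.*

*Proof.* Choose surjections $G'\to E_1$ and $G''\to E_2$ from vector bundles. By Corollary 3, a lift of $s$ to $E_1(n)$ lifts further to $G'(n)$ with polynomial loss. The map $G'|_Z\to\mathcal C$ is bounded. So Lemma 6 on $X$ gives $\sup_Z|s|\le n^C\|s\|_{\rm sq}$.

For the converse, put $k=N-d$. Choose general sections $g_1,\dots,g_k$ of $I(b)$, for a large $b$, and put $\mathrm{Jac}=dg_1\wedge\dots\wedge dg_k$. We use the Ohsawa–Takegoshi–Manivel theorem [D2, Theorem 4.1] in the following form. For large $n$, a holomorphic section $t$ of $L^n$ on $\{g=0,\ \mathrm{Jac}\ne0\}$ extends to $X$ with squared norm at most $C\int|t|^2|\mathrm{Jac}|^{-2}$, provided this integral is finite. We apply it with $t=0$ on the components not contained in $Z$. If $k=0$, we simply extend by zero.

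Choose $f\in H^0(X,E_1(m))$ whose image $\bar f$ in $\mathcal C(m)$ is nonzero on every component of $Z$. Choose $\sigma\in H^0(X,L^a)$, also nonzero on every component of $Z$, such that $\sigma/\bar f$ is regular on $Z$ and bounded by $C|\mathrm{Jac}|$.

Then $\sigma s/\bar f$ extends to a section $t$ on $X$ with $\|t\|\le C\sup_Z|s|$. The product $ft$ is a section of $(\sigma E_1+E_2(a))(n)$. Apply Corollary 3 to $G'\oplus G''(a)\to E(a)$. This gives
$$ft=\sigma t_1+t_2,\qquad t_1\in H^0(E_1(n)),\quad t_2\in H^0(E_2(n+a)),$$
with $\|t_1\|\le n^C\sup_Z|s|$. Since $Z$ is reduced, $t_1$ lifts $s$. ∎

## 7. Three terms for a semipositive line bundle

On a resolution of $Z$, the bundle $L$ is only semipositive. We adapt the heat kernel method of [BV] to this case. For earlier results on semipositive torsion, see the bounds in [Mo] and the asymptotics on curves in [MS].

Let $\mathcal Y$ be a normal integral projective flat $\mathbb Z$-scheme, with $Y=\mathcal Y_{\mathbb C}$ smooth of dimension $d$. Let $\eta$ be a conjugation-invariant Kähler metric on $Y$, and let $\widehat K$ be the canonical Weil divisor class metrized by $\eta$. Let $\mathcal L,\mathcal M$ be smooth hermitian line bundles on $\mathcal Y$. Assume that:

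- the Chern form $\omega$ of $L$ is semipositive, and positive almost everywhere;
- $M\otimes K_Y^{-1}\otimes L^l$ has positive curvature for some $l$;
- $H^q(\mathcal Y,\mathcal M(n))=0$ for $q>0$ and large $n$.

**Proposition 8.** *For the $L^2(\eta^d/d!)$ norm,*
$$\begin{aligned}\widehat{\deg}\,H^0(\mathcal Y,\mathcal M(n))={}&\frac{\operatorname{ht}\mathcal Y}{(d+1)!}n^{d+1}+\frac{n^d}{d!}\,\hat c_1(\mathcal L)^d\big(\hat c_1(\mathcal M)-\tfrac12\widehat K\big)\\&+\frac{n^d}{4\,d!}\int_Y\Big(d\log\frac n{2\pi}+\log\frac{\omega^d}{\eta^d}\Big)\omega^d+O(n^{d-\delta}).\end{aligned}$$

*Proof.* **Riemann–Roch.** Let $\Box_n^q$ be the Kodaira Laplacian on $(0,q)$-forms with values in $M(n)$, with zeta function $\zeta_{n,q}$. Put $\mathcal T_n=\sum(-1)^{q+1}q\,\zeta_{n,q}'(0)$.

We use the arithmetic Riemann–Roch theorem for schemes with smooth generic fibre [GS, Theorem 7]. It shows that $\widehat{\deg}\,H^0-\frac12\mathcal T_n$ is a polynomial in $n$. Up to $O(n^{d-1})$, this polynomial is the first line of the asserted formula plus $\kappa_dn^d\int\omega^d$. The constant $\kappa_d$ accounts for normalizations and depends only on $d$. The codimension-one part of the Todd class is $-\frac12\widehat K$ because it can be computed on the regular locus, whose complement is vertical and of codimension at least two.

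**Comparison of heat kernels.** Put $\Psi_n^q(t)=n^{-d}\operatorname{Tr}e^{-t\Box_n^q/n}$. At a point of $Y$, let $a_1,\dots,a_d\ge0$ be the eigenvalues of $\omega$ relative to $\eta$. Use geodesic coordinates magnified by $1/r$, and radial gauge.

By the Weitzenböck formula, on $|u|\le r^{-1/2}$ the operator $\Box_n^q/n$ differs from the flat model with constant curvature $(a_i)$ by an operator with coefficients $O(r\langle u\rangle^C)$. The second-order coefficients of the difference are $O(r^2|u|^2)$. By Mehler's formula, the model heat kernel from $0$ on the component $d\bar u_J$ is
$$k_t(u)=e^{-t\sum_{i\in J}a_i}\prod_i\frac{a_i}{1-e^{-ta_i}}\exp\Big(-\frac{a_i}2\coth\frac{ta_i}2\,|u_i|^2\Big),$$
with respect to $\pi^{-d}d\lambda$. Let $\Psi^q(t)=\int_Y\operatorname{tr}k_t(0)\,\eta^d/d!$.

Cut $k_t$ off at $|u|\sim r^{-1/2}$ and apply $\partial_t+\Box_n^q/n$. Since $\frac a2\coth\frac{ta}2\ge\frac1t$, the resulting error $e_t$ satisfies
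$$|e_t(u)|\le Cr\langle t\rangle^Ct^{-d-1/2}e^{-|u|^2/2t}.$$

The rescaled manifolds have uniformly bounded geometry, and the Weitzenböck terms are uniformly bounded. By Kato's inequality, for $t\le1$ the semigroup $e^{-t\Box_n^q/n}$ is bounded on $L^\infty$, and has norms $O(t^{-d})$ from $L^1$ to $L^\infty$ and $O(t^{-d/2})$ from $L^2$ to $L^\infty$. It is also an $L^2$ contraction. So for $t\ge1$ it is uniformly bounded from $L^1$ and from $L^2$ to $L^\infty$.

In Duhamel's formula at time $t$, use the $L^1$ norm of $e_{t'}$ for $t'\le t/2$, and its $L^2$ and $L^\infty$ norms for $t'\ge t/2$. This gives
$$|\Psi_n^q(t)-\Psi^q(t)|\le Cr\,(t+t^{-1})^C\qquad(t>0).\tag{7.1}$$

The usual small-time parametrix gives, uniformly in $n$ and $t\le1$,
$$\Psi_n^q(t)=\sum_{k=-d}^0c_k(\Psi_n^q)\,t^k+O(t),\qquad c_k(\Psi_n^q)=c_k(\Psi^q)+O(r).\tag{7.2}$$
Indeed, on unit balls the coefficients of the rescaled operators are within $O(r)$ of those of the model, with all derivatives. This step, as in [BV], uses no positivity.

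**Large times.** Let $q\ge1$. Since $a/(e^{ta}-1)\le1/t$, we have $\Psi^q(t)\le C/t$ for $t\ge1$. For small $\varepsilon>0$, (7.1) then gives $\Psi_n^q(n^\varepsilon)\le Cn^{-\varepsilon}$.

The Bochner–Kodaira–Nakano inequality and the hypothesis on $M$ give $\Box_n^q\ge c$. Hence
$$\int_{n^\varepsilon}^\infty\Psi_n^q(t)\frac{dt}t\le Cn^{-\varepsilon}\int_{n^\varepsilon}^\infty e^{-c(t-n^\varepsilon)/n}\frac{dt}t=O(n^{-\varepsilon}\log n).\tag{7.3}$$

**The torsion.** Put $\Psi_n=\sum(-1)^{q+1}q\Psi_n^q$, and define $\Psi$ likewise. The Mellin transform gives
$$\mathcal T_n=n^d\big(\Lambda(\Psi_n)-c_0(\Psi_n)\log n\big),$$
where
$$\Lambda(\Psi)=\int_0^1\Big(\Psi-\sum_{k\le0}c_kt^k\Big)\frac{dt}t+\int_1^\infty\Psi\frac{dt}t+\sum_{k<0}\frac{c_k}k+\gamma_{\rm Euler}\,c_0 .$$
Use (7.2) for $t\le n^{-\varepsilon}$, (7.1) for $n^{-\varepsilon}\le t\le n^\varepsilon$, and (7.3) beyond. For small $\varepsilon$, this yields $\Lambda(\Psi_n)=\Lambda(\Psi)+O(n^{-\delta})$.

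Summing Mehler's formula over $J$ gives
$$\Psi(t)=\int_Y\sum_i\frac1{e^{ta_i}-1}\,\frac{\omega^d}{d!}.$$
The function $1/(e^{ta}-1)$ has $c_0=-\frac12$ and $\Lambda=\zeta'(0)+\frac12\log a$. We may interchange $\Lambda$ and the integral, since the bounds on $a/(e^{ta}-1)$ are uniform for $0\le a\le C$. Thus
$$\mathcal T_n=\frac{n^d}{d!}\int_Y\Big(\frac12\log\frac{n^d\omega^d}{\eta^d}+d\,\zeta'(0)\Big)\omega^d+O(n^{d-\delta}).$$
This proves the proposition up to a term $\kappa_d'n^d\int\omega^d$, with $\kappa_d'$ universal.

**The constant.** Take $\mathcal Y=(\mathbb P^1)^d$ and $\mathcal L=\mathcal O(1,\dots,1)$ with the Fubini–Study metric. Take $\eta=\omega$ and $\mathcal M=\mathcal O$. Then $\widehat K=-2\hat c_1(\mathcal L)$ and $\int\omega^d=d!$. By Stirling's formula, the degree is
$$\frac d2(n+1)^{d-1}\sum_{k=0}^n\log\Big((n+1)\binom nk\Big)=\frac d4n^{d+1}+\Big(\frac{d(d+1)}4+\frac d4\log\frac n{2\pi}\Big)n^d+o(n^d).$$
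Comparison gives $\kappa_d'=0$. ∎

## 8. Proof of Theorem B

We argue by induction on $d$. Thus (1.2) is known for supports of smaller dimension.

### Passing to a resolution

Choose a projective birational morphism $\pi:\mathcal Y\to\mathcal Z$, with $\mathcal Y$ normal and $Y$ smooth. Choose an ample $\mathcal M_0$ on $\mathcal Y$ such that $R^q\pi_*\mathcal M_0=0$ for $q>0$ and $M_0\otimes K_Y^{-1}$ is ample.

For large $l$ there is a nonzero, hence injective, map $\pi_*\mathcal M_0\to\mathcal C(l)$. Put $\mathcal M=\mathcal M_0(-l)$ and $\mathcal C'=\pi_*\mathcal M\subset\mathcal C$. With suitable metrics $\eta$ and $|\cdot|_M$, Proposition 8 applies to $\mathcal M$ and $\pi^*\mathcal L$.

The subquotient $\mathcal Q=\mathcal C/\mathcal C'$ has support of dimension at most $d$. By induction and the formula for vertical primes,
$$h(\mathcal C;n)=h(\mathcal C';n)+\frac{n^d}{d!}\operatorname{ht}[\mathcal Q]_d+O(n^{d-1}\log n).\tag{8.1}$$
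Put $V_n=H^0(Y,M(n))$ and $D_n=\dim V_n=\deg Z\cdot n^d/d!+O(n^{d-1})$.

### The generic structure

Choose $\sigma\in H^0(X,L^a)$, nonzero on every component of $Z$, such that the following hold on the affine set $U=\{\sigma\ne0\}$. Write $Z^\circ=Z\cap U$.

- There are étale coordinates on $U$ in which $Z^\circ$ is defined by the last $N-d$ coordinates.
- Over $Z^\circ$, the map $\pi$ is an isomorphism and $\mathcal C'=\mathcal C$.
- We have $E_1\cap I^{j+1}E\subset E_2$.
- There are sections $f_i\in E_1\cap I^{j_i}E$, with $j_i\le j$. For each $l\le j$, the forms $\operatorname{in}_lf_i$ with $j_i=l$ are pointwise independent and generate the image of $E_1\cap I^lE$ in $I^lE/I^{l+1}E$.
- We have $j_0=j$, the image $\bar f_0$ generates $\mathcal C$, and $f_i\in E_2$ for $i\ne0$.

These conditions need only be arranged at the generic point of $\mathcal Z$. There $E_1/E_2$ has length one, so
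$$E_1\cap I^lE=(E_2\cap I^lE)+\mathcal Of_0\qquad(l\le j).$$
By maximality of $j$, the form $\operatorname{in}_jf_0$ does not come from $E_2\cap I^jE$. This gives the required $f_i$.

The minimum in (1.1) is then the minimum of $\|\sum_{j_i=j}\lambda_i\operatorname{in}_jf_i\|^2$ over constants $\lambda_i$ with $\lambda_0\bar f_0(x)=v$. So (1.1) is a smooth metric over $Z^\circ$. Define $\theta>0$ on $Z^\circ$ by
$$|\cdot|^2\,\omega^d=\theta\,|\cdot|_M^2\,\eta^d .$$

Regular functions on $U$, and their derivatives, are bounded by powers of $1/|\sigma|$. A regular matrix of everywhere maximal rank on an affine variety has a regular one-sided inverse. Hence powers of $1/|\sigma|$ bound all the data above, their derivatives of any fixed order, the inverse Jacobian of the coordinates, the inverse Gram matrices of the initial forms, and $\theta^{\pm1}$.

In particular $\log\theta$ is integrable. By Lemma 6 and Proposition 7, the subquotient norm on $V_n$ is polynomially equivalent to the $L^2(Y)$ norm.

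### Comparing determinants

Fix a small $\varepsilon>0$. Put
$$Z_n=\{x\in Z:|\sigma|>n^{-\varepsilon}\},\qquad Z_n'=\{x\in Z:|\sigma|>2n^{-\varepsilon}\}.$$
Some negative power of $|\sigma|$ is integrable on $Y$, so $Z\setminus Z_n'$ has volume $O(n^{-\delta})$.

Near $Z_n$, all the bounds above are $O(n^{C\varepsilon})$. The coordinates are injective on balls of radius $n^{-C\varepsilon}$. We work on the much smaller balls of radius $n^{-1/2+\varepsilon}$. The relative Taylor errors below are $O(n^{-1/2+C\varepsilon})$, and we choose $\varepsilon$ so that they are $O(n^{-1/4})$.

Let $\theta_n$ equal $\theta$ on $Z_n$ and $1$ elsewhere on $Y$. Define hermitian forms on $V_n$ by
$$\mathsf a(s)=n^{N-d+j}\|s\|_{\rm sq}^2,\qquad\mathsf b(s)=\int_{Z_n}|s|^2\frac{\omega^d}{d!},\qquad\mathsf c_t(s)=\int_Y|s|_M^2\,\theta_n^t\,\frac{\eta^d}{d!}\quad(0\le t\le1).$$
Clearly $\mathsf b\le\mathsf c_1$.

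**Claim 1.** $\mathsf b\le(1+Cn^{-1/4})\,\mathsf a$.

For $x\in Z_n$, let $\Sigma_x$ be the ball of radius $n^{-1/2+\varepsilon}$ in the coordinate affine subspace through $x$ that is $\omega_x$-orthogonal to $Z$. Give it linear coordinates $u$, unitary at $x$. By the inverse function theorem and the bounds above, these slices are disjoint. On their union,
$$\mu=(1+O(n^{-1/4}))\,\frac{\mu}{\omega^N/N!}(x)\;\frac{\omega^d}{d!}\otimes\frac{d\lambda(u)}{\pi^{N-d}}.$$

Let $\tilde s\in H^0(E_1(n))$ lift $s$. Choose a holomorphic frame of $E$ that is orthonormal at $x$, and a frame of $L$ with weight $|u|^2+O(n^{C\varepsilon}|u|^3)$ on $\Sigma_x$. Let $\tilde s_l$ be the Taylor term of degree $l$ of $\tilde s|_{\Sigma_x}$. Orthogonality of monomials gives
$$\int_{\Sigma_x}|\tilde s|^2\frac{d\lambda}{\pi^{N-d}}\ge(1-Cn^{-1/4})\sum_{l\le j}n^{-(N-d)-l}\|\tilde s_l\|^2.\tag{8.2}$$

Subtract initial forms from the germ $\tilde s$ successively, using coefficients that are constant along the affine subspaces parallel to $\Sigma_x$. The final remainder lies in $E_1\cap I^{j+1}E\subset E_2$. So there are constants $\lambda_i$ with
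$$\tilde s|_{\Sigma_x}=\sum\lambda_if_i|_{\Sigma_x}+O(|u|^{j+1}),\qquad s(x)=\lambda_0\bar f_0(x).$$
This system is triangular with respect to the degree. Hence
$$\Big\|\sum_{j_i=j}\lambda_i\operatorname{in}_jf_i\Big\|\le\|\tilde s_j\|+n^{C\varepsilon}\sum_{l<j}\|\tilde s_l\|.$$
By Cauchy–Schwarz, the square of the right side is at most
$$(1+Cn^{-1/4})\sum_{l\le j}n^{j-l}\|\tilde s_l\|^2 .$$
Combine this with (1.1) and (8.2), and integrate over $Z_n$. This proves Claim 1.

**Claim 2.** *For each $x\in Z_n'$ there is $s\in V_n$ with $s(x)\ne0$ such that, uniformly in $x$ and $t$,*
$$\mathsf a(s)\le(1+Cn^{-1/4})\,n^{-d}|s(x)|^2,\qquad\mathsf c_t(s)\le(1+Cn^{-1/4})\,n^{-d}\Big(|s|_M^2\,\theta^t\frac{\eta^d}{\omega^d}\Big)(x).$$

We use peak sections, in the manner of Tian. Fix $l$ such that $\sigma^lf_0$ extends to a global section of $E_1(la)$ with image in $\mathcal C'(la)$, and the other $\sigma^lf_i$ extend to sections of $E_2(la)$. Let $f=\sigma^l\sum_{j_i=j}\lambda_if_i$, with $\lambda_0=1$, attain the minimum in (1.1) at $x$.

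Let $k_x$ be the Bergman kernel of $L^{n-la}$ at $x$, normalized by $|k_x(x)|=1$. By (2.1), in coordinates unitary at $x$,
$$|k_x|^2=e^{-n|u|^2}(1+O(n^{-1/4}))+O(n^{-\infty})$$
for $|u|\le n^{-1/2+\varepsilon}$. Elsewhere $|k_x|=O(n^{-\infty})$.

Let $s$ be the image of $fk_x$. Gaussian integration on $X$ gives
$$\|fk_x\|^2=(1+O(n^{-1/4}))\,n^{-N-j}|s(x)|^2,$$
which implies the first inequality. Gaussian integration on $Y$ gives the second. This proves Claim 2.

Now let $\mathsf q$ be $\mathsf a$ or $\mathsf c_1$. The trace of $\mathsf b$ relative to $\mathsf q$ is
$$\int_{Z_n}\sup_s\frac{|s(x)|^2}{\mathsf q(s)}\,\frac{\omega^d}{d!}.$$
By the two claims, there is $\gamma=O(n^{-\delta})$ such that the eigenvalues of $\mathsf b$ relative to $\mathsf q$ are at most $1+\gamma$, and their mean is at least $1-\gamma$. So all but $2\sqrt\gamma D_n$ of them are at least $1-\sqrt\gamma$.

Therefore $\mathsf a=(1+O(\sqrt\gamma))\,\mathsf c_1$ on a subspace of codimension $O(\sqrt\gamma D_n)$. By the min–max principle, all but $O(\sqrt\gamma D_n)$ eigenvalues of $\mathsf a$ relative to $\mathsf c_1$ are $1+O(\sqrt\gamma)$. The others lie in $[n^{-C},n^C]$, by polynomial equivalence. Hence
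$$\log\det(\mathsf a/\mathsf c_1)=O(n^{d-\delta}).\tag{8.3}$$

Next let $(s_i)$ be a $\mathsf c_t$-orthonormal basis, and put $\mathsf m_t=\sum|s_i|_M^2\theta_n^t\,\eta^d/d!$. This measure has mass $D_n$. By Claim 2, it is at least $(1-Cn^{-1/4})n^d\omega^d/d!$ on $Z_n'$. So it differs from $n^d\omega^d/d!$ by $O(n^{d-\delta})$ in total variation. Since $\log\theta_n=O(\log n)$,
$$\log\det(\mathsf c_1/\mathsf c_0)=\int_0^1\!\!\int_Y\log\theta_n\,d\mathsf m_t\,dt=\frac{n^d}{d!}\int_Z\log\theta\;\omega^d+O(n^{d-\delta}).\tag{8.4}$$

### Conclusion

By (8.3) and (8.4),
$$h(\mathcal C';n)=\widehat{\deg}\big(H^0(\mathcal Y,\mathcal M(n)),\mathsf c_0\big)+\frac{N-d+j}2D_n\log n-\frac{n^d}{2\,d!}\int_Z\log\theta\;\omega^d+O(n^{d-\delta}).$$
Insert Proposition 8 and (8.1). The intersection number in Proposition 8 equals
$$\operatorname{ht}\big(\operatorname{div}_{\mathcal M}e-\tfrac12\operatorname{div}_{\mathcal Y}\varpi\big)-\int_Y\big(\log|e|_M-\tfrac12\log|\varpi|_\eta\big)\omega^d .$$

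Additivity of lengths at the codimension-one points of $\mathcal Z$ gives
$$\operatorname{div}e=[\mathcal Q]_d+\pi_*\operatorname{div}_{\mathcal M}e+[\nu_*\mathcal O_{\mathcal Z'}/\mathcal O_{\mathcal Z}]_d .$$
So, by the projection formula, the heights add up to $\operatorname{ht}\Gamma$.

Since $|\varpi|^2\omega^d=|\varpi|_\eta^2\,\eta^d$, the integrands add up to
$$-\log|e|_M+\tfrac12\log|\varpi|_\eta+\tfrac14\log\frac{\omega^d}{\eta^d}-\tfrac12\log\theta=-\log|e|+\tfrac12\log|\varpi| .$$
This proves (i).

For (ii), the intrinsic norm is polynomially equivalent to $\|\cdot\|_{\rm sq}$, by Lemma 6 and Proposition 7. The group $H^0(\mathcal Q(n))$ has rank $O(n^{d-1})$, so (8.1) remains valid. Repeat the argument with $\mathsf a(s)=\int_Z|s|^2\omega^d/d!$. Claim 1 is now trivial, and the same peak sections prove Claim 2. ∎

## 9. Non-integral exponents occur

Take $\mathfrak X=\mathbb P^1\times\mathbb P^1$ and $\mathcal L=\mathcal O(1,1)$ with the Fubini–Study metric. Take $\mathcal E=\mathcal O$ and $\mu=\omega^2/2$. For $k\ge2$, let $\mathcal Z_\pm$ be the closure of $y=\pm x^k$, and let $\mathcal Z$ be the closure of $y^2=x^{2k}$.

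**Proposition 9.** *The expansion of $h(\mathcal O_{\mathcal Z};n)-2h(\mathcal O_{\mathcal Z_+};n)$ contains a nonzero term whose exponent lies in $[1-\frac1k,1)$.*

*Proof.* Put
$$\Delta(n)=h(\mathcal O_{\mathcal Z};n)-2h(\mathcal O_{\mathcal Z_+};n)+(k+1)n\log2 .$$

The kernel of $\mathcal O_{\mathcal Z}\to\mathcal O_{\mathcal Z_-}$ is $\mathcal O_{\mathcal Z_+}(-\mathcal Z_-)$. Generically, it is the same subquotient as $\mathcal O_{\mathcal Z_+}$. The cycle
$$\mathcal Z_+\cdot\mathcal Z_-=k[0]+k[\infty]+[\mathbb P^1_{\mathbb F_2}]$$
has height $(k+1)\log2$. By symmetry, $\mathcal Z_+$ and $\mathcal Z_-$ have the same function $h$. Theorem B therefore gives $\Delta(n)=O(n^{1-\delta})$.

We also compute $\Delta$ directly. The monomials $x^ay^b$, for $0\le a,b\le n$, are orthogonal, with inverse squared norms $(n+1)^2\binom na\binom nb$. On $\mathcal Z_+$, monomials of equal weight $w=a+kb$ are identified. On $\mathcal Z$, the parity of $b$ must also agree.

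Let $S_w^0$ and $S_w^1$ be the sums of $\binom na\binom nb$ over the monomials of weight $w$ with $b$ even and odd, respectively. Computing the quotient norms gives
$$\Delta(n)=-\frac12\sum_{w=k}^{(k+1)n-k}\log\frac{(S_w^0+S_w^1)^2}{4S_w^0S_w^1}+O(\log n).$$
Every logarithm in this sum is nonnegative.

Suppose $w\le\frac14n^{1-1/k}$. Replacing $(a,b)$ by $(a-k,b+1)$ multiplies $\binom na\binom nb$ by at most $n(w/(n-w))^k\le\frac12$. So $S_w^1\le\frac12S_w^0$, and the corresponding logarithm is at least $\log\frac98$. Hence
$$cn^{1-1/k}\le-\Delta(n)\le Cn^{1-\delta}.$$
By Theorem A, $\Delta\in\mathscr P$. Its leading exponent therefore lies in $[1-\frac1k,1)$. ∎

So the integer exponents of the smooth theory do not suffice in Theorem A, and no single $\delta>0$ works in (1.2).
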